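\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\an}[1]{\langle#1\rangle}
\newcommand{\open}{\mathrm{open}}
\newcommand{\perio}{\mathrm{per}}
\newcommand{\proof}{\textbf{Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The growth constant of knight's tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the number of closed knight's tours of a large
$m\times n$ board of even area is $(\kappa+o(1))^{mn}$ for a constant
$\kappa$. The same constant governs open tours, tours of the torus, and
coverings of the torus by $o(mn)$ disjoint knight's paths and cycles.

The constant is enclosed between two sequences of finite counts which
converge to it at an explicit rate. Hence it is computable. We also
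prove that $27/16\le\kappa<3.6$.
\\[\baselineskip] 2020 Mathematics Subject Classification: 05A16, 05C30,
05C45, 82B20
\\[\baselineskip] Keywords and phrases: Knight's tours, Hamiltonian
cycles, entropy, boundary conditions.
\end{abstract}

\section{Introduction}
The knight's tour is one of the oldest problems on Hamiltonian paths and
cycles, and the question of existence has long been answered. Every
rectangular board with both sides at least $5$ has an open tour
\cite{CD}, and it has a closed tour if its area is even \cite{Sw}. Much
less is known about the number of tours. The ordinary chessboard has
$13\,267\,364\,410\,532$ closed tours \cite{McK}, and boards of fixed
height can be treated by transfer matrices, see \cite{ES}. For the
$n\times n$ board with $n$ even, Kyek, Parberry and Wegener \cite{KPW}
obtained a lower bound of order $1.3535^{n^2}$.

Three basic questions remain. Does the number of tours have an
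exponential growth rate? Is the rate the same for closed tours, open
tours and tours of the torus? Can it be computed to any given precision?
We know of no earlier proof for any of them, and in this paper we answer
all three in the affirmative.

The main point is to show that the edge of the board costs no entropy
per square. For close-packed models this can be false, as lozenge
tilings show \cite{Des}. For dimers it is proved by reflecting a
configuration in the sides of its box \cite{Ham,FP}. The knight presents
two obstacles to that method. Its moves cross a mirror obliquely, so a
configuration does not fit its mirror image. Moreover, joining two
configurations creates cycles, while a tour must be connected. We
overcome both obstacles within a strip whose width is an absolute
constant.

\subsection{Mathematical preliminaries}
Put $\an{n}=\{1,\ldots,n\}$. The square $v=(x,y)\in\Z^2$ lies in column
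$x$ and row $y$, and has colour $s(v)=(-1)^{x+y}$. Two squares are joined
by a \emph{flat} edge if they differ by $(\pm2,\pm1)$, and by a
\emph{steep} edge if they differ by $(\pm1,\pm2)$. The $m\times n$ board
is the resulting graph on $\an{m}\times\an{n}$. Reading the coordinates
modulo $m$ and $n$ gives the $m\times n$ torus.

Let $K(m,n)$ and $K_{\open}(m,n)$ be the numbers of Hamiltonian cycles
and Hamiltonian paths of the board, and let $K_{\perio}(m,n)$ be the
number of Hamiltonian cycles of the torus. Let $Z(m,n,t)$ be the number
of spanning subgraphs of the torus with maximum degree at most $2$ and
at most $t$ components.

A \emph{path cover} of a board is a spanning subgraph with maximum degree
at most $2$ and no cycle. Its \emph{deficiency} is the function
$d(v)=2-\deg v$. The \emph{border} of a board consists of its first two
and last two rows and columns. A \emph{block} is a path cover whose
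deficiency vanishes off the border, and $F(L)$ is the number of blocks
on the $L\times L$ board. The edges of direction $(2,1)$ form a block, so
$F(L)\ge1$. Similar objects were used in \cite{BGJ} to bound from above
the number of Hamiltonian walks on the square grid.

Throughout the paper $w=40048$, and $m,n\to\infty$ means that both sides
tend to infinity, in any manner.

\begin{theo}\label{main}
There is a constant $\kappa$ such that
\begin{equation}\label{limits}
\lim_{\substack{m,n\to\infty\\ mn\ \mathrm{even}}}K(m,n)^{\frac1{mn}}
=\lim_{\substack{m,n\to\infty\\ mn\ \mathrm{even}}}
K_{\perio}(m,n)^{\frac1{mn}}
=\lim_{m,n\to\infty}K_{\open}(m,n)^{\frac1{mn}}=\kappa,
\end{equation}
and $Z(m,n,t)^{1/mn}\to\kappa$ whenever $1\le t=o(mn)$. For every even
$L\ge4$,
\begin{equation}\label{bounds}
\frac{\log F(L)-9L}{(L+w)^2}\le\log\kappa\le\frac{\log F(L)+29L}{L^2}.
\end{equation}
\end{theo}

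There are $37$ ways to choose at most two of the eight edges at a
square, so $F(L)\le37^{L^2}$. Thus the two sides of (\ref{bounds}) differ
by $O(1/L)$, and $\kappa$ is computable. We have made no attempt to
reduce $w$, and (\ref{bounds}) is not meant as a practical algorithm.

\subsection{Overview}
In \S2 we prove the upper bound. In \S3 we construct a corridor which
reproduces any boundary data and allows us to remove every cycle that
enters it. In \S4 we join a path cover to its mirror image, and then use
corridors to dispose of the cycles. In \S5 we assemble tours from blocks
and prove Theorem \ref{main}. The numerical bounds on $\kappa$ are given
in \S6.

\section{The upper bound}
\begin{theo}\label{upper}
If $L\ge4$ and $t=o(mn)$, then
$$\limsup_{m,n\to\infty}\frac{\log Z(m,n,t)}{mn}\le
\frac{\log F(L)+29L}{L^2}.$$
\end{theo}
\proof Fix $q=\lfloor m/L\rfloor\lfloor n/L\rfloor$ disjoint $L\times L$
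boards in the torus. They miss at most $L(m+n)$ squares. Let $H$ be
counted by $Z(m,n,t)$. Call one of the $q$ boards bad if it contains a
whole cycle of $H$ or a square of degree less than $2$ in $H$. At most
$2t$ boards are bad, and $H$ induces a block on each of the others.

The graph $H$ is determined by the set of bad boards, the blocks on the
other boards, and its edges at the border squares, the missed squares
and the squares of bad boards. A border has $8L-16$ squares. Hence
$$Z(m,n,t)\le\left(2F(L)\,37^{8L-16}\right)^{q}\,37^{L(m+n)+2tL^2}.$$
Since $8\log37<29$, the theorem follows. \qed

\section{The corridor}
Let $H$ be a graph of knight's moves with maximum degree at most $2$. A
\emph{switch} is a $4$-cycle of knight's moves which has two opposite
edges in $H$ and its other two edges outside $H$. To perform it is to
exchange the two pairs, which preserves all degrees. Exchanges of edges
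are a standard way of joining tours, see e.g. \cite{Par,Bel}. Given a set
of switches, we call two components of $H$ \emph{linked} if some switch
in the set has an edge in each, and we extend this to an equivalence
relation.

\begin{lemma}\label{switch}
Fix a set of pairwise edge-disjoint switches of $H$. If every cycle of
$H$ is linked to a path, then by performing some of them we can remove
all cycles. If all components of $H$ are cycles and all are linked, then
we can turn $H$ into a single cycle.
\end{lemma}
\proof A switch with one edge in a cycle and one in another component
merges the two components, and lowers the number of cycles by one. The
other switches remain switches, and the hypothesis persists. Repeat for
as long as possible. \qed

In this section and the next we work in the rows $1,\ldots,n$, where
$n=2k\ge4$. The squares of rows $1$ and $n$ are called \emph{outer}. Put
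$r(v)=1$ if $v$ is outer and $r(v)=2$ otherwise. A \emph{load} is an
integer function $\delta$ on two adjacent columns with $0\le\delta\le r$.

\begin{lemma}\label{corridor}
Let $\delta$ be a load on a pair of columns $U$, and let $U'=U+(12,0)$.
There is a graph $C(\delta)$ of flat edges, on the $14$ columns from $U$
to $U'$, with the following properties.
\begin{enumerate}
\item For $u\in U$, the square $u$ has degree $\delta(u)$ and $u+(12,0)$
has degree $r(u)-\delta(u)$. Each square $v$ of the ten inner columns has
degree $r(v)$.
\item There are pairwise edge-disjoint switches, made of flat edges in
these $14$ columns, which link every component that has an edge to a
component containing an outer square of an inner column.
\end{enumerate}
\end{lemma}
\proof The flat edges split the $14$ columns into four disjoint graphs.
Each of them meets $U$ in the even rows or in the odd rows of one column.
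We treat them separately. After the reflection $y\mapsto n+1-y$, if
necessary, the squares in $U$ are $u_i=(x,2i)$, $i\in\an{k}$. Put
$$z_i=(x+2,2i+1),\quad 0\le i<k,\qquad u_i'=(x+4,2i),\quad i\in\an{k}.$$
The outer squares among these are $z_0$, $u_k$ and $u_k'$. Encode the
load by the word $a=a_0a_1\cdots a_k$, where
$$a_0=1,\qquad a_i=\delta(u_i)\ \textrm{ for } 0<i<k,\qquad
a_k=\delta(u_k)+1.$$
Define two graphs $R(a)$ and $R^*(a)$ by joining each $z_i$ to the
squares in the following table. The square $u_0$ does not exist, and the
edge to it is omitted.
$$\begin{array}{c|c|c}
 & R(a) & R^*(a)\\ \hline
a_i\ge1,\ a_{i+1}=2 & u_i,\ u_{i+1} & u_i,\ u_{i+1}\\
a_i\ge1,\ a_{i+1}\le1 & u_i,\ u'_{i+1} & u_i,\ u'_{i+1}\\
a_i=0,\ a_{i+1}\le1 & u'_i,\ u'_{i+1} & u'_i,\ u'_{i+1}\\
a_i=0,\ a_{i+1}=2 & u_{i+1},\ u'_{i+1} & u_i,\ u'_i
\end{array}$$
In both graphs $z_i$ has degree $r(z_i)$. Say that such a graph leads
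from the word $b$ to the word $c$ if $b$ encodes the degrees of the $u_i$
and $c$ encodes the numbers $r(u_i')-\deg u_i'$. Let $\bar a$ be obtained
from $a$ by replacing each factor $02$ by $11$. The table shows that
$R(a)$ leads from $a$ to $\bar a$, and that $R^*(a)$ leads from $\bar a$
to $a$. As $\bar a$ has no factor $02$, the graph $R(\bar a)$ leads from
$\bar a$ to itself. Hence the union of the three \emph{parts}
$$R(a),\qquad R(\bar a)+(4,0),\qquad R^*(a)+(8,0)$$
has the first property. We name the squares of each part as before its
translation.

If $0<i<k$ and $a_i=1$, then $R(a)$ contains $u_iz_i$ and $z_{i-1}u_i'$,
but neither $u_iz_{i-1}$ nor $z_iu_i'$. So
\begin{equation}\label{face}
u_i\,z_i\,u_i'\,z_{i-1}
\end{equation}
is a switch. Likewise it is a switch of the middle part when
$\bar a_i=1$. We take all these switches of the first two parts. They are
edge-disjoint. Call a square \emph{good} if its component is linked to
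one containing an outer square of an inner column. Every edge contains
some $z_i$, so it suffices to show that all the $z_i$ are good.

In the middle part, $z_{i-1}$ and $z_i$ have a common neighbour if
$\bar a_i\ne1$, and their components are linked by (\ref{face}) if
$\bar a_i=1$. Since $z_0$ is outer, all the $z_i$ of this part are good.
Therefore so are its squares $u_i$ and $u_i'$ with $\bar a_i=1$.

In the last part let $i>0$. If $a_i=1$ or $a_{i-1}a_i=02$, then $z_i$ is
joined to $u_i$, which is good because $\bar a_i=1$. Otherwise $z_i$ and
$z_{i-1}$ have a common neighbour. By induction from $z_0$, all the $z_i$
are good.

In the first part, $z_{i-1}$ and $z_i$ have a common neighbour or are
linked by (\ref{face}), unless $a_ia_{i+1}=02$. In that case $z_i$ is
joined to $u'_{i+1}$, which is good because $\bar a_{i+1}=1$. Induction
from $z_0$ completes the proof. \qed

\section{The bridges}
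Let $f$ be a load on the columns $-1,0$, and $f'$ a load on the columns
$W+1,W+2$. A \emph{bridge of width $W$} from $f$ to $f'$ is a graph of
knight's moves on the columns $-1,\ldots,W+2$ whose degrees are given by
$f$ and $f'$ on these two pairs of columns and by $r$ in between, and
which has no edge inside either pair. A bridge may contain cycles. We
call $f$ \emph{balanced} if $\sum_v s(v)f(v)=0$.

\subsection{Matching the degrees}
\begin{lemma}\label{match}
Let $f$ be a load on the columns $-1,0$.
\begin{enumerate}
\item There is a bridge of width $W=1600$ from $f$ to its image under the
reflection $x\mapsto W+1-x$.
\item If $f$ is balanced, there is a bridge of width $64n^2$ from $f$ to
the zero load.
\end{enumerate}
\end{lemma}
\proof For $j\in\an{n-1}$ the flat edges between rows $j$ and $j+1$ form
four two-way infinite paths, which we call \emph{lanes}. The lane $(j,c)$
is the one whose squares in row $j$ have $x\equiv c \pmod 4$. A square
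$v$ lies on $r(v)$ lanes, and a lane meets any two adjacent columns in
exactly one square.

Given a sign $\pm1$ for a lane, select those of its edges whose left end
has that colour. These are alternate edges of the lane. If every lane has
a sign, then each square $v$ lies on $r(v)$ selected edges. For each
square $v$ of the columns $-1,0$, give the sign $s(v)$ to $f(v)$ of its
lanes and $-s(v)$ to the others. Then $f(v)$ selected edges leave $v$ to
the right. Call these the initial signs. To arrive at $f'$ we need final
signs which, for each $v'$ in the columns $W+1,W+2$, are $-s(v')$ on
$f'(v')$ of its lanes and $s(v')$ on the others.

In the first case the reflection reverses the colours and permutes the
four lanes with a given $j$. So the final signs can be obtained from the
initial ones by a permutation within each such set of four. In the second
case the initial signs sum to $\sum_v s(v)(2f(v)-r(v))=0$, and the final
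signs also sum to $0$. So they differ by a permutation of all the lanes.

There are two ways to exchange the opposite signs of two lanes.

(a) The lanes $(j,c)$ and $(j+1,c+2)$ have a common square $v$ in every
fourth column. At $v$ one of them has a selected edge to the left and the
other has one to the right. Use the old signs to the left of $v$ and the
exchanged signs to its right.

(b) Let $B=A+e$, where $A=(j,c)$ and $e=(\pm1,2)$, so that
$B=(j+2,c\pm1)$. Choose $v$ on $A$ whose colour is the sign of $A$. There
is one in every fourth column. The colour of $v+e$ is then the sign of
$B$. Thus neither $v$ on $A$ nor $v+e$ on $B$ has a selected edge to the
left. Join these two squares by a steep edge, and use the exchanged signs
to their right.

Both operations keep every degree equal to $r$, and each fits into any
eight consecutive columns. Call two lanes adjacent if one of the
operations applies to them. The chain
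$$(j,c),\quad (j+1,c+2),\quad (j+2,c),\quad (j,c+1)$$
shows that the lanes with $j$ in an interval of at least three integers
form a connected graph. Any permutation of a connected graph with $p$
vertices is a product of at most $\binom p2$ transpositions along edges:
bring the correct entry to a leaf of a spanning tree, delete the leaf,
and repeat. We give each transposition eight columns of its own.

In the second case $p<4n$, so $64n^2$ columns suffice. In the first case
divide $\an{n-1}$ into intervals of $3$, $4$ or $5$ integers and treat
them simultaneously. Two intervals have at most one row in common, so
they never use the same steep edge. Here $p\le20$, and
$8\binom{20}2\le1600$. \qed

\subsection{Removing the cycles}
\begin{lemma}\label{acyclic}
Let $X$ and $Y$ be path covers of boards with $n$ rows. Let $f$ be a load
on the last two columns of $X$, and $f'$ a load on the first two columns
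of $Y$, neither exceeding the deficiency. Suppose that there is a bridge
of width $W\ge2$ from $f$ to $f'$. Then, with $Y$ moved to the right,
there is a bridge of width $25W+48$ whose union with $X$ and $Y$ has no
cycle. If $f'=0$, then $Y$ may be omitted.
\end{lemma}
\proof For $0\le t\le2W+2$ let $E_t$ be the set of edges of the given
bridge whose ends have column numbers with sum $t$. All edges of $E_t$
join the same two columns. The knight's moves between two given columns
form disjoint paths, so $E_t$ has no cycle.

For $0\le t\le2W+3$ define a load $\delta_t$ on the columns
$\lceil t/2\rceil-1$ and $\lceil t/2\rceil$. Let $\delta_t(v)$ be the
number of edges at $v$ in $E_t\cup E_{t+1}\cup\cdots$, increased by
$r(v)-f'(v)$ if $v$ lies in column $W+1$ or $W+2$. Then $\delta_0=f$ and
$\delta_{2W+3}=r-f'$. Move $Y$ to the right by $12(2W+4)$ columns, and
take the union of all the graphs
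$$C(\delta_t)+(12t,0),\qquad E_t+(12(t+1),0).$$

We check that this is a bridge from $f$ to $f'$. The degrees are correct
at the two ends and on the inner columns of the corridors. Every other
square is $v+(12t,0)$, where $1\le t\le2W+3$ and $v$ is in the domain of
$\delta_{t-1}$ or of $\delta_t$. Its degree is
$$\big(r(v)-\delta_{t-1}(v)\big)+\deg_{E_{t-1}}v+\delta_t(v)=r(v).$$
Here we read $\delta_{t-1}(v)=r(v)$ if $v$ is not in the domain of
$\delta_{t-1}$, and $\delta_t(v)=0$ if $v$ is not in the domain of
$\delta_t$.

The graphs $X$, $Y$ and the translates of the $E_t$ have no cycles and
are vertex-disjoint. So every cycle of the whole graph contains an edge
of a corridor. By Lemma \ref{corridor} it is linked to a component which
contains an outer square of an inner column. That square has degree $1$,
so the component is a path. Switches of different corridors are
edge-disjoint, because each of their edges meets an inner column of its
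own corridor. Lemma \ref{switch} now removes all cycles, and the result
is still a bridge. \qed

\subsection{Rows of path covers}\label{rows}
Let $X_1,\ldots,X_N$ be path covers with the same deficiency $d$, on a
board with $n$ rows and at least four columns. Put $f=\min(d,r)$ on the
first two and on the last two columns. Place $X_1,\ldots,X_N$ from left
to right, reflecting every second one from left to right. By Lemmas
\ref{match} and \ref{acyclic} we can join them, one after another, by
bridges of width $25\cdot1600+48=w$. We call the resulting path cover a
\emph{row}. If $f$ is balanced at both ends, we can also attach at each
end of the row a bridge of width $w_n=1600n^2+48$ to the zero load. This
gives a \emph{capped row}.

In either case each $X_i$, or its mirror image, is an induced subgraph.
The deficiency drops by $f$ wherever a bridge is attached. On the columns
of the bridges it is $1$ at the outer squares and $0$ elsewhere. In
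particular it depends only on $d$ and $N$. Note that $w$ and $w_n$ are
even.

\section{The lower bound}
\begin{theo}\label{lower}
Let $L\ge4$ be even. Put $T(m,n)=K(m,n)$ if $mn$ is even, and
$T(m,n)=K_{\open}(m,n)$ if $mn$ is odd. Then
$$\liminf_{m,n\to\infty}\frac{\log T(m,n)}{mn}\ge
\frac{\log F(L)-9L}{(L+w)^2}.$$
\end{theo}
\proof A block on the $L\times L$ board has at most $3^{8L}<e^{9L}$
possible deficiencies. So there is a set $\mathcal B$ of at least
$F(L)e^{-9L}$ blocks with a common deficiency. We construct a tour which
contains many independently chosen members of $\mathcal B$, as induced
subgraphs in fixed positions and orientations.

\emph{Step 1: panels.} Form a row of two members of $\mathcal B$. It is a
block on the $\ell\times L$ board, where $\ell=2L+w$. Its deficiency is
symmetric from left to right, and this reflection reverses the colours
because $\ell$ is even. Hence, after we interchange the two coordinates,
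the loads of \S\ref{rows} are balanced at both ends.

Form a capped row of $N$ such transposed blocks. It has $\ell$ rows and
$$A=NL+(N-1)w+2w_\ell$$
columns. Its deficiency vanishes off the first two and last two rows, and
is at most $1$ in the first and last column.

Place two of these capped rows side by side, with the second one
reflected and no edges between them, and transpose. We get a path cover
with $\ell$ columns and $2A$ rows. Its deficiency $d$ vanishes off the
first two and last two columns. It satisfies $d\le r$, and by symmetry it
is balanced at both ends.

Form a capped row of $M$ such path covers, and call it a \emph{panel}. A
panel contains $4NM$ members of $\mathcal B$. It has $2A$ rows and
$$D=M\ell+(M-1)w+2w_{2A}$$
columns. Since now $f=d$, its only squares of degree less than $2$ are
the outer squares of the last bridges. These have degree $1$ and lie in
the top and bottom rows. As the bridges have even width, we can divide
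them into pairs of horizontally adjacent squares.

\emph{Step 2: filling the board.} Fix $N$, and let $m$ and $n$ be large.
Choose $M$ maximal with $D\le m-80$. A \emph{storey} occupies $2A$ full
rows of the board. From left to right it consists of a rectangle of width
$40$, a panel, and a rectangle of width at least $40$.

A \emph{belt} occupies eight full rows, which we number $1,\ldots,8$ from
below. It contains all flat edges within the pairs of rows $\{1,2\}$,
$\{3,4\}$, $\{5,6\}$ and $\{7,8\}$. These form $16$ paths, which we again
call lanes. It also contains the edges $(1,y)(2,y+2)$ and $(2,y)(1,y+2)$
for $y=1,2,5,6$, and their mirror images in the last two columns. Thus
each of its squares has degree $2$.

From the bottom of the board, stack belts and storeys alternately,
beginning and ending with a belt. Leave a top rectangle whose height is
between $6$ and $2A+13$. Give each rectangle a closed tour \cite{Sw}. The
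only exception is the top rectangle when $mn$ is odd. Give it an open
tour \cite{CD}, reflected if necessary so that its bottom left corner is
not an end.

Consider a pair $(x,0),(x+1,0)$ of squares of degree $1$ in the row just
below a belt. Delete the lane edge $(x,2)(x+2,1)$ and add
$$(x,0)(x+2,1),\qquad (x+1,0)(x,2).$$
Do this for all pairs, using the mirror image of the rule for pairs just
above a belt. The edges deleted from one lane are parallel, so no two are
consecutive. They cut the lanes into \emph{segments}, each of which has
an edge.

All squares now have degree $2$, except for the two ends of the open
tour. Since panels have no cycles, every component is the tour of a
rectangle or contains a segment.

\emph{Step 3: joining the components.} Two parallel flat edges $e$ and
$e+(\pm1,2)$ of our graph define a switch if the two steep edges between
them are absent. This is so in each of the following cases. We describe
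the switches for the lower half of a belt, and in (i) and (iii) we also
take their mirror images for the upper half.
\begin{enumerate}
\item[(i)] In each segment of the rows $\{1,2\}$ choose an edge $e$, and
pair it with $e+(1,2)$. For the first segment of a lane choose $e$ within
the columns $33,\ldots,36$. For the last segment, if it is not the first,
choose $e$ within $m-20,\ldots,m-17$. The other segments lie within
$41,\ldots,m-40$.
\item[(ii)] Let $e_x=(x,3)(x+2,4)$. Pair $e_x$ with $e_x+(1,2)$ for
$5\le x\le8$, and with $e_x+(-1,2)$ for $15\le x\le18$.
\item[(iii)] A corner of a rectangle has only two neighbours in the
rectangle, so the tour uses the flat edge there. For each rectangle just
below the belt, pair the edge $e=(x,0)(x+2,-1)$ at its top left corner
with $e+(1,2)$. For the rectangle in the columns $1,\ldots,40$, also pair
$e=(40,0)(38,-1)$ with $e+(-1,2)$.
\end{enumerate}
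The choice of columns makes these switches edge-disjoint, and none of
them uses a deleted edge.

All squares of a lane have column numbers of the same parity. By (ii),
the eight uncut lanes of the rows $3,\ldots,6$ fall into at most two
linked classes, one for each parity of the lanes in the rows $\{3,4\}$.
By (i), every segment is linked to one of these classes, and segments of
the rows $\{1,2\}$ with different parities are linked to different ones.
By (iii), the left rectangle of the storey below is linked to the
segments through $(2,2)$ and $(39,2)$, and hence to both classes. The
same holds for the storey above. Every belt adjoins a storey, consecutive
belts are linked through a left rectangle, and every rectangle is linked
to a belt. So all components are linked.

Lemma \ref{switch} gives a closed tour if $mn$ is even and an open tour
if $mn$ is odd. The members of $\mathcal B$ are still induced subgraphs,
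so different choices give different tours.

\emph{Step 4: counting.} As $m,n\to\infty$ there are $(1+o(1))n/(2A+8)$
storeys, and $M=(1+o(1))m/(2L+2w)$. Hence
$$\liminf_{m,n\to\infty}\frac{\log T(m,n)}{mn}\ge
\frac{4N\log\#\mathcal B}{(2A+8)(2L+2w)}.$$
Let $N\to\infty$. Then $A/N\to L+w$, and the theorem follows. \qed

\textbf{Proof of Theorem \ref{main}.\ } For large $m,n$ the board is a
subgraph of the torus. Deleting an edge of a closed tour gives an open
tour which determines it. So each of the four counts in the theorem is at
least $T(m,n)$, and at most $Z(m,n,t)$ for some $1\le t=o(mn)$. By
Theorems \ref{upper} and \ref{lower}, the lower and upper limits of its
logarithm, divided by $mn$, lie between the two sides of (\ref{bounds}).
This holds for every even $L\ge4$, and the two sides differ by $O(1/L)$.
Hence all the limits exist and are equal. \qed

\section{The size of the growth constant}
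By Theorem \ref{main}, a lower bound for $\kappa$ no longer requires the
construction of tours. It is enough to count coverings of the torus with
few components.

\begin{theo}
$1.6875\le\kappa<3.6$.
\end{theo}
\proof Consider the permutations of the $n\times n$ torus which move each
square by one of $(1,\pm2)$, $(2,\pm1)$. They are the perfect matchings
of a $4$-regular bipartite graph with $n^2$ vertices on each side.
Schrijver \cite{Sch} proved that a $k$-regular bipartite graph with $p$
vertices on each side has at least $((k-1)^{k-1}/k^{k-2})^p$ perfect
matchings. So there are at least $(27/16)^{n^2}$ such permutations. Each
cycle winds around the torus and has length at least $n/2$, so there are
at most $2n$ cycles. For $n\ge5$ a permutation is determined by its set
of edges. Hence $Z(n,n,2n)\ge(27/16)^{n^2}$, which gives the lower bound.

For the upper bound we use Radhakrishnan's entropy argument \cite{Rad}.
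Take a uniformly random closed tour. Give the $mn/2$ squares of colour
$+1$ independent uniform times in $[0,1]$, and in this order reveal their
two neighbours on the tour. When $v$ is reached, call a square a knight's
move away from $v$ available if its own two tour edges have not both been
revealed. Let $J_v$ be the number of available squares. The chain rule
for entropy gives
$$\log K(m,n)\le\sum_v \mathbb E\log\binom{J_v}{2}.$$
Fix the tour and the time $\tau$ of $v$. The two neighbours of $v$ on the
tour are available, and each of the at most six other squares is
available with probability $1-\tau^2$. The function $\log(J(J-1)/2)$ is
increasing and concave for $J\ge2$. By Jensen's inequality,
$$\log\kappa\le\frac12\int_0^1
\log\frac{(8-6\tau^2)(7-6\tau^2)}{2}\,d\tau=1.279\ldots<\log3.6.$$
\qed

We do not expect either bound to be sharp, and the numerical value of
$\kappa$ remains to be determined.

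\end{document}
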